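# A short proof of the Huang–Papanikolas theorems on convolutions of Goss and Pellarin $L$-series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang and Papanikolas computed the local factors of the twist of one Drinfeld module by another. They deduced special value formulas for convolutions of Goss and Pellarin $L$-series. Their proof develops Poonen pairings for $t$-modules and then applies Demeslay's class formula. We prove the same theorems using neither. The local formula follows from Artin's independence argument and one change of basis. The special value formulas follow by comparing two presentations of one module and counting dimensions.

## 1. Statements

We letter the six results in the introduction of [HP] as A–F, in order.

Let $A=\mathbb F_q[\theta]$, with fraction field $K$ and set of monic elements $A_+$. Put
$$k=\mathbb F_q(z),\qquad \mathbb A=k[\theta],\qquad \mathbb K_\infty=k((1/\theta)),\qquad |x|=q^{\deg_\theta x}.$$
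Vectors, matrices and series in $z$ or $\zeta$ carry the sup norm. The twist $\tau$ raises scalars to the $q$-th power and fixes the variables $t,z,\zeta$. We write $x^{(i)}=\tau^i(x)$. If $N$ is a finite-dimensional vector space with an operator $t$, then $[N]$ denotes the characteristic polynomial of $t$, evaluated at $\theta$.

Fix Drinfeld modules over $A$ of ranks $r,\ell\ge1$,
$$\phi_t=\sum_{i=0}^r\kappa_i\tau^i,\qquad \psi_t=\sum_{i=0}^\ell\eta_i\tau^i,\qquad \kappa_0=\eta_0=\theta,\qquad \kappa_r,\eta_\ell\in\mathbb F_q^\times .$$
Put $\chi_\phi(a)=((-1)^{r+1}\kappa_r)^{\deg a}$, and define $\chi_\psi$ likewise. Let
$$\Theta=\begin{pmatrix}0&\cdots&0&(z-\theta)/\eta_\ell\\ 1&\cdots&0&-\eta_1/\eta_\ell\\ \vdots&\ddots&\vdots&\vdots\\ 0&\cdots&1&-\eta_{\ell-1}/\eta_\ell\end{pmatrix},\qquad \Theta_i=\Theta\Theta^{(1)}\cdots\Theta^{(i-1)},$$
so that $(\Theta\tau)^i=\Theta_i\tau^i$. For $u=\sum u_i\tau^i$ write $u(T)=\sum u_iT^i$. The twist $\mathbb E=\mathbb E(\phi\times\psi)$ of [HP] and its deformation $\mathbb D$ are the $t$-modules
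$$\mathbb E_t=\phi_t(\Theta\tau),\qquad \mathbb D_t=\phi_t(\zeta\Theta\tau).$$

### The local formula

Let $f\in A_+$ be a prime of degree $d$, and let $\mathbb F_f=A/f$. Let $P_{\phi,f}\in A[X]$ be the characteristic polynomial of $\tau^d$ on a Tate module of $\phi$ mod $f$, at a prime other than $f$, with $t$ renamed $\theta$. Let $\alpha_1,\dots,\alpha_r$ be its roots. Let $\beta_1,\dots,\beta_\ell$ be the roots of $P_{\psi,f}|_{\theta=z}$. Put
$$\mathbf P_f(X)=\prod_{i,j}(X-\alpha_i/\beta_j),\qquad Q_f(X)=\prod_{i,j}(1-\beta_jX/\alpha_i)\in K[z][X].$$

**Theorem 1** (Theorem A and its deformation). *For every prime $f$,*
$$[\mathbb D(\mathbb F_f(z,\zeta))]=f^\ell Q_f(\zeta^d),$$
$$[\mathbb E(\mathbb F_f(z))]=f^\ell Q_f(1)=(-1)^{r\ell}\chi_\phi(f)^\ell\chi_\psi(f)^{-r}f(z)^r\,\mathbf P_f(1).$$

This is the form proved in [HP, §4.2]. The introduction there omits the factor $f(z)^r$. Theorem B, which concerns general $t$-modules, is Theorem 4 below.

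### The convolution

Put
$$L(s)=\prod_fQ_f(f^{-s})^{-1}\quad(s\in\mathbb Z_{\ge0}),\qquad \mathcal L=\prod_fQ_f(\zeta^{\deg f})^{-1}.$$
In the notation of [HP], $L(s)=L(\mathbb E^\vee,s)$, and Theorem 1 gives $\mathcal L=\mathcal L(\mathbb D/\widetilde{\mathbb A})$.

Let $S_{n_1,\dots,n_{e-1}}$ be the Schur polynomial $s_\lambda$ in $e$ variables with $\lambda_i-\lambda_{i+1}=n_i$ and $\lambda_e=0$. Define multiplicative functions on tuples of monic polynomials by
$$\mu(f^{n_1},\dots,f^{n_{r-1}})=f^{n_1+\dots+n_{r-1}}S_{n_1,\dots,n_{r-1}}(\alpha_1^{-1},\dots,\alpha_r^{-1}),$$
$$\nu(f^{n_1},\dots,f^{n_{\ell-1}})=S_{n_1,\dots,n_{\ell-1}}(\beta_1,\dots,\beta_\ell).$$
Let $m=\min(r,\ell)$. For $\mathbf a\in A_+^m$ set $a_i=1$ when $i>m$, and put
$$h(\mathbf a)=\frac{\chi_\phi(a_r)\,\mu(a_1,\dots,a_{r-1})}{a_1\cdots a_m}\cdot\frac{a_\ell(z)\,\nu(a_1,\dots,a_{\ell-1})}{\chi_\psi(a_\ell)},\qquad \langle\mathbf a\rangle=a_1a_2^2\cdots a_m^m .$$
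The convolution of [HP] is $L(\mu\times\nu,s)=\sum h(\mathbf a)\langle\mathbf a\rangle^{-s}$. The sum runs over all $\mathbf a$ if $r\ne\ell$, and over those with $a_r=1$ if $r=\ell$.

**Theorem 2** (Theorem C). *For $s\ge0$, $L(s)$ is a unit of $\mathbb F_q[z]((1/\theta))$. If $r\neq\ell$, then $L(s)=L(\mu\times\nu,s)$. If $r=\ell$, then*
$$L(s)=L(\mu\times\nu,s)\sum_{a\in A_+}\frac{\chi_\phi(a)\chi_\psi(a)^{-1}a(z)}{a^{rs+1}}.$$

### The special value

Let $\exp_\phi=\sum b_i\tau^i$ and $\log_\phi=\sum c_i\tau^i$ be the exponential and logarithm of $\phi$. Put $\operatorname{Exp}_{\mathbb E}=\exp_\phi(\Theta\tau)$ and $\operatorname{Exp}_{\mathbb D}=\exp_\phi(\zeta\Theta\tau)$. Let $V=\mathbb K_\infty^\ell$.

The *unit module* $U$ and the *class module* $H$ are the kernel and cokernel of
$$\operatorname{Exp}_{\mathbb E}:V\to V/\mathbb A^\ell .$$
Here $t$ acts by $\theta$ on the source and by $\mathbb E_t$ on the target. The module $U_{\rm St}$ of *Stark units* is the $k$-span of the vectors $x|_{\zeta=1}$, where $x\in\mathbb F_q[z,\zeta]((1/\theta))^\ell$ and $\operatorname{Exp}_{\mathbb D}x\in A[z,\zeta]^\ell$.

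A *lattice* is a module $g\mathbb A^\ell$ with $g\in\mathrm{GL}_\ell(\mathbb K_\infty)$. Its *covolume* is $\det g$, scaled to have leading coefficient $1$. The regulator is $\operatorname{Reg}_{\mathbb E}=\operatorname{covol}U$.

Choose a basis $\varpi_1,\dots,\varpi_\ell$ of the period lattice of $\psi$, and put
$$g_i=\sum_{n\ge0}\exp_\psi(\varpi_i/\theta^{n+1})z^n,\qquad \Upsilon=\bigl(g_i^{(j-1)}\bigr)_{i,j},\qquad R_\phi=\min_{i\ge1,\ \kappa_i\ne0}\bigl(q^{q^i}/|\kappa_i|\bigr)^{1/(q^i-1)}.$$
For the Carlitz module $C$, with period $\tilde\pi$, the matrix $\Upsilon$ is the Anderson–Thakur function $\omega$.

**Theorem 3** (Corollaries D and E, and Theorem F).

(a) *$U$ and $U_{\rm St}$ are lattices, $\dim_kH<\infty$, and $[U/U_{\rm St}]=[H]$. Moreover,*
$$L(0)=\mathcal L|_{\zeta=1}=\operatorname{covol}U_{\rm St}=\operatorname{Reg}_{\mathbb E}\cdot[H].$$

(b) *If $|\Upsilon|<R_\phi$, then $L(0)=\det\bigl(\Upsilon^{-1}\log_\phi(\Upsilon)\bigr)$, where $\log_\phi(\Upsilon)=\sum c_i\Upsilon^{(i)}$.*

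(c) *If $r\ne\ell$, then $L(\mu\times\nu,0)=L(0)$. If $r=\ell$ and $\xi^{q-1}=\kappa_r/\eta_r$, then*
$$L(\mu\times\nu,0)=\frac{\xi\omega}{\log_C(\xi\omega)}\,L(0).$$
*When $\kappa_r=\eta_r$, this fraction equals $(\theta-z)\omega/\tilde\pi$.*

In the variant for $\kappa_r\ne\eta_r$ in [HP, §6.2], the fraction is misprinted as its reciprocal.

## 2. Earlier proofs, and what is new

**Local factors.** For a single Drinfeld module the local formula is due to Gekeler [Ge]. For related results on motives over finite fields, see [Ta1, BH]. Caruso, Gazda and Lucas [CGL1] compare the deformed local factor of a Drinfeld module with that of its motive, using reduced norms in an Azumaya algebra. Twists by $\psi=C$ were treated in [APT, AT, Gz], following Pellarin [Pe2].

The only earlier proof of Theorem 1 that I know is in [HP, §§3–4]. It constructs adjoint $t$-modules, dual motives and nondegenerate Poonen pairings. It then uses the Galois action on $\Upsilon$ and reduces $\Upsilon$ modulo $f$. The prime $f=\theta$ needs a separate argument.

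**Special values.** [HP] invokes Demeslay's class formula [De], which is proved with Taelman's nuclear operators and trace formula [Ta3]. Anglès, Ngo Dac and Tavares Ribeiro [ANT] introduced another route to class formulas, through Stark units. Caruso, Gazda and Lucas [CGL2] recently streamlined it, by proving that the deformed unit module is projective and using the Quillen–Suslin theorem. These last two papers allow general coefficient rings, but they work over a finite constant field rather than $\mathbb F_q(z)$.

**What is new.** The theorems are those of [HP]. The contribution is a simpler proof.

- Section 3 proves Theorems A and B from one elementary lemma and treats all primes alike. It needs no adjoints, dual motives, Poonen pairings, reduced norms or analytic trivializations. Theorem B is obtained without its hypotheses on the dual motive and the adjoint.
- Sections 5–7 prove the special value formulas without citing any class formula. They need no trace formula and no structure theorem for the deformed unit module. Only one divisibility is proved, and a degree count turns it into an equality.

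**Borrowed ideas.** Lemma 5 is Artin's argument, and its application to torsion points is Anderson's duality [An1, §1.8]. Section 4 is the argument of [HP], with its three cases merged. Combining integrality with a size estimate comes from Anderson's log-algebraicity [An2]. Removing the Euler factors at an ideal is an idea of [ANT], also used in [CGL2]. The two exact sequences in §6 come from [AT] and [Ta2].

**Results assumed.** Besides linear algebra, we use only the following classical facts.

1. The Frobenius roots satisfy $|\alpha_i|=q^{d/r}$ [Ge, Thm. 5.1].
2. The series $\exp_\phi,\log_\phi\in 1+K[[\tau]]\tau$ are mutually inverse, $\log_\phi\phi_t=\theta\log_\phi$, and $\exp_\phi$ is entire. The exponential identifies $\mathbb C_\infty$ modulo the period lattice with $\phi(\mathbb C_\infty)$. For the Carlitz module, $\log_C\exp_Cx=x$ when $|x|<|\tilde\pi|=R_C$. See [Go, Chs. 3–4].
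3. The matrix $\Upsilon$ is invertible and $\Upsilon^{(1)}=\Upsilon\Theta$ [Pe1, §4.2].
4. Cauchy's identity: $\prod_{i,j}(1-x_iy_jX)^{-1}=\sum_\lambda s_\lambda(x)s_\lambda(y)X^{|\lambda|}$ [St, Thm. 7.12.1].
5. Fitting's lemma: if two square matrices over a commutative ring have isomorphic cokernels, their determinants generate the same ideal [Ei, §20.2].

The $\beta_j$ are integral over $\mathbb F_q[z]$. Hence fact 1 gives
$$\bigl|\text{coefficient of }X^n\text{ in }Q_f\bigr|\le q^{-nd/r}.\tag{1}$$

## 3. The local formula

Let $\Omega$ be a field with an automorphism $\tau$. Let $F$ and $F_d$ be the fixed fields of $\tau$ and $\tau^d$, and assume $[F_d:F]=d$. Let $E_t\in\operatorname{Mat}_\ell(F_d[\tau])$. For $a\in F[t]$, let $E[a]$ be the kernel of $a(E_t)$ on $\Omega^\ell$.

The *motive* of $E$ is the space of rows $M=\Omega[\tau]^{1\times\ell}$. The field $\Omega$ acts on the left, and $t$ acts by $u\mapsto uE_t$. The map $\pi:u\mapsto u\tau^d$ is $\Omega[t]$-linear.

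**Theorem 4.** *Suppose that $M$ is free of finite rank over $\Omega[t]$. Put $P(X)=\det_{\Omega[t]}(X-\pi\mid M)$.*

(a) *We have $\det_F(t-E_t\mid F_d^\ell)=\gamma P(1)$ for some $\gamma\in\Omega^\times$.*

(b) *Let $\mathfrak l\in F[t]$ be irreducible, and suppose that $\dim_FE[\mathfrak l^n]=\dim_\Omega M/\mathfrak l^nM$ for all $n$. Then $P\in F[t][X]$, so $\gamma\in F^\times$. Moreover, $P$ is the characteristic polynomial of $\tau^d$ on $\varprojlim E[\mathfrak l^n]$.*

Theorem B is the case $\Omega=\overline{\mathbb F}_q(Z)$ or $\overline{\mathbb F}_q((Z))$, for a finite set of variables $Z$. The condition in (b) is what [HP] calls *full dimension*.

**Lemma 5.** *Let $\delta\in\operatorname{Mat}_\ell(\Omega[\tau])$ have kernel $W\subset\Omega^\ell$. If $\dim_FW=\dim_\Omega M/M\delta<\infty$, then evaluation is an isomorphism*
$$M/M\delta\ \xrightarrow{\ \sim\ }\ \operatorname{Hom}_F(W,\Omega).$$

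*Proof.* It suffices to prove surjectivity. Let $(w_j)$ be an $F$-basis of $W$. If the map is not onto, there is a nonzero vector $(x_j)$ over $\Omega$ with $\sum_jx_j\,u(w_j)=0$ for all $u\in M$. Choose one with the fewest nonzero entries, and scale it so that some entry is $1$.

Replacing $u$ by $\tau u$ and applying $\tau^{-1}$ shows that $(\tau^{-1}x_j)$ is another such vector. The difference has fewer nonzero entries, so it vanishes. Thus every $x_j$ lies in $F$. Taking $u$ to be each coordinate function gives $\sum x_jw_j=0$, a contradiction. ∎

*Proof of Theorem 4.* Evaluation turns $t$ and $\pi$ into the transposes of $E_t$ and $\tau^d$.

(a) Take $\delta=1-\tau^d$. Then $W=F_d^\ell$, and both dimensions in Lemma 5 equal $d\ell$. Hence
$$M/(1-\pi)M\cong\operatorname{Hom}_F(F_d^\ell,\Omega).$$
On the right, $t$ has characteristic polynomial $\det_F(t-E_t\mid F_d^\ell)$. On the left, by Smith normal form, its characteristic polynomial is $\det(1-\pi)$ up to a factor in $\Omega^\times$.

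(b) Take $\delta=a(E_t)$ with $a=\mathfrak l^n$. The $\Omega[t]$-module $\Omega[t]/a$ is isomorphic to its $\Omega$-dual. Dualizing Lemma 5 therefore gives
$$\Omega\otimes_FE[a]\cong\operatorname{Hom}_\Omega(M/aM,\Omega)\cong\operatorname{Hom}_{\Omega[t]}(M,\Omega[t]/a).$$
Field extension preserves invariant factors. So $E[a]$ is free over $F[t]/a$, of the same rank as $M$, and $\tau^d$ has characteristic polynomial $P\bmod a$ on it. Taking $n$ large shows that $P\in F[t][X]$. Freeness makes the maps $E[\mathfrak l^{n+1}]\to E[\mathfrak l^n]$ surjective, and we pass to the limit. ∎

*Proof of Theorem 1.* Bars denote reduction modulo $f$.

*Step 1: one Drinfeld module.* Take $\Omega=\overline{\mathbb F}_q$ and $E=\bar\psi$, and call the variable $z$ instead of $t$. The motive $\Omega[\tau]$ has the $\Omega[z]$-basis $1,\tau,\dots,\tau^{\ell-1}$. By the definition of $\Theta$, left multiplication by $\tau$ acts on coordinate columns as $\bar\Theta\tau$. Left and right multiplication by $\tau^d$ agree on the basis, so $\pi$ has matrix $\bar\Theta_d$.

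For $a$ prime to $f$, the additive polynomial $\bar\psi_a$ is separable of degree $q^{\ell\deg a}$. So Theorem 4(b) applies, and the eigenvalues of $\bar\Theta_d$ are the $\beta_j$. In the same way, the operator $\pi_\phi$ on the motive of $\bar\phi$ has eigenvalues $\alpha_i$, once $t$ is renamed $\theta$. Since $\det\bar\Theta=(-1)^{\ell+1}(z-\bar\theta)/\eta_\ell$, and similarly for $\phi$, we obtain
$$\prod_j\beta_j=f(z)/\chi_\psi(f),\qquad \prod_i\alpha_i=f/\chi_\phi(f).\tag{2}$$

*Step 2: the twist.* Take $\Omega=\overline{\mathbb F}_q(z,\zeta)$ and $E=\bar{\mathbb D}$, and put $T=\zeta\bar\Theta\tau$. Since $\bar\Theta$ is invertible, $M=\bigoplus_{i\ge0}\Omega^{1\times\ell}\,T^i$. Hence
$$\Omega^{1\times\ell}\otimes_\Omega\Omega[\tau]\to M,\qquad w\otimes u\mapsto w\,u(T),$$
is bijective. Regard $\Omega[\tau]$ as the motive of $\bar\phi$. The map then respects $t$, because $(u\bar\phi_t)(T)=u(T)\bar{\mathbb D}_t$.

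Now $\tau^d$ commutes with $T$, and $T^d=N\tau^d$ with $N=\zeta^d\bar\Theta_d$. Therefore
$$wT^i\tau^d=w\tau^dT^i=wN^{-1}T^{i+d}.$$
This says that $\pi=N^{-1}\otimes\pi_\phi$. By Theorem 4(a), $[\mathbb D(\mathbb F_f(z,\zeta))]$ is an $\Omega^\times$-multiple of
$$\prod_{i,j}\Bigl(1-\frac{\alpha_i}{\zeta^d\beta_j}\Bigr).$$
By (2) it is then an $\Omega^\times$-multiple of $f^\ell Q_f(\zeta^d)$. Both are monic in $\theta$, the latter by (1), so they are equal.

In an $\mathbb F_q$-basis of $\mathbb F_f^\ell$, the matrix of $\bar{\mathbb D}_t$ has entries in $\mathbb F_q[z,\zeta]$. So we may set $\zeta=1$, which gives $[\mathbb E(\mathbb F_f(z))]=f^\ell Q_f(1)$. The expression through $\mathbf P_f(1)$ follows from (2). ∎

## 4. Proof of Theorem 2

By (1), the products $L(s)$ and $\mathcal L$ converge in $1+\theta^{-1}\mathbb F_q[z][[1/\theta]]$ and $1+\theta^{-1}\mathbb F_q[z,\zeta][[1/\theta]]$ respectively. So they are units, and $\mathcal L|_{\zeta=1}=L(0)$.

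Let $\lambda$ be a partition with at most $m$ parts, and put $a_i=f^{\lambda_i-\lambda_{i+1}}$. Then $\langle\mathbf a\rangle=f^{|\lambda|}$. In $e$ variables, the determinant formula for Schur polynomials gives
$$s_\lambda(x)=(x_1\cdots x_e)^{\lambda_e}S_{\lambda_1-\lambda_2,\dots,\lambda_{e-1}-\lambda_e}(x).$$
Together with (2), this shows that $h(\mathbf a)=s_\lambda(\alpha^{-1})s_\lambda(\beta)$. By Cauchy's identity, $Q_f(f^{-s})^{-1}$ is therefore the sum of $h(\mathbf a)\langle\mathbf a\rangle^{-s}$ over all tuples of powers of $f$.

The function $h$ is multiplicative with values in $K[z]$, and $|h(\mathbf a)|\le|\langle\mathbf a\rangle|^{-1/r}$. So we may multiply over all $f$:
$$L(s)=\sum_{\mathbf a\in A_+^m}h(\mathbf a)\langle\mathbf a\rangle^{-s}.$$
For $r\ne\ell$ this is the assertion. For $r=\ell$, the sum over $a_r$ splits off as the stated factor. ∎

The same computation gives $\mathcal L=\sum_{\mathbf a}h(\mathbf a)\zeta^{\deg\langle\mathbf a\rangle}$.

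## 5. The Euler product divides the determinant of the logarithm

In this section $\zeta$ is a formal variable. Put
$$\mathcal O=\mathbb A[[\zeta]],\qquad \operatorname{Log}=\sum_i c_i(\zeta\Theta\tau)^i,\qquad G=\operatorname{Log}(I)=\sum_ic_i\Theta_i\zeta^i .$$
The maps $\operatorname{Log}$ and $\operatorname{Exp}_{\mathbb D}$ are inverse $k[[\zeta]]$-linear bijections of $\mathbb K_\infty[[\zeta]]^\ell$, and $\operatorname{Log}\circ\,\mathbb D_t=\theta\operatorname{Log}$. Comparing coefficients in $\log_\phi\phi_t=\theta\log_\phi$ gives
$$(\theta-\theta^{q^i})\,c_i=\sum_{j=1}^{\min(i,r)}c_{i-j}\,\kappa_j^{q^{i-j}}.\tag{3}$$

**Proposition 6.** *We have $\operatorname{Log}(\mathcal O^\ell)=G\mathcal O^\ell$ and $\det G\in\mathcal L\,\mathcal O$.*

*Proof.* For $a\in A_+$ put
$$G_a=\operatorname{Log}(aI)=a\sum_ic_ia^{q^i-1}\Theta_i\zeta^i.$$
The set $a\mathcal O^\ell$ is stable under $\mathbb D_t$, and $\mathbb D_t\equiv\theta\pmod\zeta$. By successive approximation in $\zeta$, its elements are exactly the sums $\sum_{i,j}\zeta^ip_{ij}(\mathbb D_t)(ae_j)$, where $p_{ij}\in k[t]$ and $(e_j)$ is the standard basis. Applying $\operatorname{Log}$ gives
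$$\operatorname{Log}(a\mathcal O^\ell)=G_a\mathcal O^\ell .$$
The case $a=1$ is the first claim.

It follows that $\operatorname{Log}$ identifies $(\mathcal O/a)^\ell$, with $\theta$ acting through $\mathbb D_t$, with the $\mathcal O$-module $G\mathcal O^\ell/G_a\mathcal O^\ell$. This module has two square presentation matrices over $\mathcal O$.

- The first is $G^{-1}G_a$.
- The second is $\theta-D$, where $D$ is the matrix of $\mathbb D_t$ in an $\mathbb F_q$-basis of $(A/a)^\ell$. To see this, divide by $\theta-D$ the coefficient of each power of $\zeta$. This shows that the standard basis spans $\operatorname{coker}(\theta-D)$ over $k[[\zeta]]$, and that basis maps to a $k[[\zeta]]$-basis of our module.

Now let $a$ be the product of all primes of degree at most $n$. Let $\mathcal L_n$ be the partial product of $\mathcal L$ over these primes. The Chinese remainder theorem and Theorem 1 give $\det(\theta-D)=a^\ell/\mathcal L_n$. By Fitting's lemma,
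$$\det G/\mathcal L_n\in\det(a^{-1}G_a)\,\mathcal O .$$

For $1\le i\le n$ the polynomial $\theta^{q^i}-\theta$ divides $a$, so (3) gives $a^ic_i\in A$ by induction. Since $q^i-1\ge i$, the coefficients of $a^{-1}G_a$ up to $\zeta^n$ have entries in $\mathbb A$. Also $\mathcal L_n\equiv\mathcal L\pmod{\zeta^{n+1}}$. Hence the coefficients of $\det G/\mathcal L$ up to $\zeta^n$ lie in $\mathbb A$. This holds for every $n$. ∎

## 6. Proof of Theorem 3(a)

Let $\mathbb T=k[\zeta]((1/\theta))$. This is the subring of $\mathbb K_\infty[[\zeta]]$ of series whose coefficients tend to $0$. In particular, $\mathcal O\cap\mathbb T=\mathbb A[\zeta]$.

We have $|\Theta_i|\le|\Theta|^{q^i}$ and $|b_i|^{1/q^i}\to0$, so $\operatorname{Exp}_{\mathbb D}$ converges on $\mathbb T^\ell$. Fix $n\ge1$ so large that $|b_i\Theta_i|\,q^{-n(q^i-1)}<1$ for all $i\ge1$. Let $\widetilde B\subset\mathbb T^\ell$ and $B\subset V$ be the balls $|x|\le q^{-n}$.

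On $\widetilde B$ the map $\operatorname{Exp}_{\mathbb D}-1$ is a contraction. So $\operatorname{Exp}_{\mathbb D}$ is an isometry of $\widetilde B$ onto itself, with inverse $\sum_j(1-\operatorname{Exp}_{\mathbb D})^j$. The same holds for $\operatorname{Exp}_{\mathbb E}$ on $B$.

The following lemma is the standard reduced basis argument.

**Lemma 7.** *Let $\Lambda\subset V$ be an $\mathbb A$-submodule with $\Lambda\cap B=0$ and $\dim_kV/(\Lambda+B)<\infty$. Then $\Lambda$ is a lattice, and*
$$\dim_kV/(\Lambda+B)=\ell(n-1)+\deg\operatorname{covol}\Lambda .$$

*Proof.* Nonzero elements of $\Lambda$ have degree greater than $-n$. For each $v\in k^\ell$ there is a nonzero $p\in\mathbb A$ with $pv\in\Lambda+B$. Hence the leading coefficients of elements of $\Lambda$ span $k^\ell$.

Choose $x_1,\dots,x_\ell\in\Lambda$ in turn, each of least degree $d_j$ subject to the leading coefficients being independent. By minimality, the leading coefficient of any nonzero $x\in\Lambda$ is a combination of those of the $x_j$ with $d_j\le\deg x$. So subtracting an $\mathbb A$-combination of the $x_j$ lowers $\deg x$. It follows that the $x_j$ generate $\Lambda$.

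Their matrix is $g\cdot\operatorname{diag}(\theta^{d_j})$ with $g\in\mathrm{GL}_\ell(k[[1/\theta]])$. Since $gB=B$, the dimension in question is $\sum_j(d_j+n-1)$. ∎

Let $\widetilde U$ and $\widetilde H$ be the kernel and cokernel of $\operatorname{Exp}_{\mathbb D}:\mathbb T^\ell\to(\mathbb T/\mathbb A[\zeta])^\ell$.

*Step 1: $U_{\rm St}=\widetilde U|_{\zeta=1}$.* We only need to clear denominators in $z$. Write $x\in\widetilde U$ as $y+b$, where $y$ is a Laurent polynomial in $\theta$ and $b\in\widetilde B$. Multiply $x$ by an element of $k^\times$ so that $y$ and $\operatorname{Exp}_{\mathbb D}x$ have coefficients in $\mathbb F_q[z,\zeta]$. Then so does $\operatorname{Exp}_{\mathbb D}b$. By the series for the inverse, so does $b$, and hence $x$.

*Step 2: $[U/U_{\rm St}]=[H]$.* The module $\widetilde H$ is a quotient of $\mathbb T^\ell/(\mathbb A[\zeta]^\ell+\widetilde B)$, so it is finitely generated over $k[\zeta]$. Since $\operatorname{Exp}_{\mathbb D}\equiv1\pmod\zeta$, we have $\zeta\widetilde H=\widetilde H$. Thus $\widetilde H$ has no free summand, and $\dim_k\widetilde H<\infty$.

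Multiplication by $\zeta-1$ is injective on $\mathbb T^\ell$ and on $(\mathbb T/\mathbb A[\zeta])^\ell$, with cokernels $V$ and $V/\mathbb A^\ell$. The snake lemma gives an exact sequence of $k[t]$-modules
$$0\to U/U_{\rm St}\to\widetilde H\xrightarrow{\ \zeta-1\ }\widetilde H\to H\to0 .$$
So $U/U_{\rm St}$ and $H$ are finite-dimensional and have the same characteristic polynomial.

*Step 3: $\operatorname{covol}U_{\rm St}$ has degree $0$.* Since $\operatorname{Exp}_{\mathbb E}$ maps $B$ isometrically onto $B$, we have $U\cap B=0$ and an exact sequence
$$0\to V/(U+B)\xrightarrow{\operatorname{Exp}_{\mathbb E}}V/(\mathbb A^\ell+B)\to H\to0 .$$
The middle term has dimension $\ell(n-1)$. By Step 2,
$$\dim_kV/(U_{\rm St}+B)=\dim_kV/(U+B)+\dim_kH=\ell(n-1).$$
By Lemma 7, $U$ and $U_{\rm St}$ are lattices, and $\deg\operatorname{covol}U_{\rm St}=0$.

*Step 4: conclusion.* By Proposition 6, $\widetilde U\subset G\mathcal O^\ell$ and $\mathcal L$ divides $\det G$. Also $\mathcal L\in\mathbb T^\times$. So for any $x_1,\dots,x_\ell\in\widetilde U$,
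$$\det(x_1,\dots,x_\ell)/\mathcal L\in\mathcal O\cap\mathbb T=\mathbb A[\zeta].\tag{4}$$
Apply this to lifts of a basis of $U_{\rm St}$, and set $\zeta=1$. We find that $\operatorname{covol}(U_{\rm St})/L(0)$ lies in $\mathbb A$. It is monic of degree $0$, so it equals $1$. Finally, by Smith normal form,
$$\operatorname{covol}U_{\rm St}=\operatorname{covol}U\cdot[U/U_{\rm St}]=\operatorname{Reg}_{\mathbb E}\cdot[H].\qquad∎$$

*Remark.* This argument also gives the identity $\operatorname{Reg}_{\mathbb D}=\mathcal L$ of [HP, §7.2], where the constant field is $k(\zeta)$. The class module over $k(\zeta)$ is spanned by the image of the torsion $k[\zeta]$-module $\widetilde H$, so it vanishes. The count in Step 3 then shows that the unit module is a lattice whose covolume has degree $0$. Clear denominators in a basis as in Step 1, and apply (4).

## 7. Proof of Theorem 3(b) and (c)

**(b)** Let $\rho$ be the largest absolute value of a root of the additive polynomial $\psi_t$. The constant terms of the $g_i$ span these roots over $\mathbb F_q$, so
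$$\rho^{q^{\ell-1}}\le|\Upsilon|<R_\phi .$$
Up to sign, $\eta_i/\eta_\ell$ is an elementary symmetric function of the roots. Hence $|\eta_i|\le\rho^{q^\ell-q^i}$, and the case $i=0$ gives $\rho>1$. Also $|\kappa_j|\le q^{q^j}R_\phi^{1-q^j}$, so induction in (3) gives $|c_n|\le R_\phi^{1-q^n}$.

Index the standard basis as $e_0,\dots,e_{\ell-1}$, and put $v_n=(\Theta\tau)^ne_0$. The definition of $\Theta$ gives $v_j=e_j$ for $j<\ell$, and $\sum_i\eta_iv_i=zv_0$. Applying $(\Theta\tau)^n$, we get
$$\Theta_ne_j=v_{n+j},\qquad \sum_{i=0}^\ell\eta_i^{q^n}v_{n+i}=zv_n .$$
Use the weighted norm $\|x\|=\max_j|x_j|\rho^{q^j}$ on $V$. The recurrence gives $\|v_n\|\le\rho^{q^n}$ by induction. Therefore
$$\|c_n\Theta_ne_j\|\le\rho^{q^j}\bigl(\rho^{q^j}/R_\phi\bigr)^{q^n-1}.$$
So $G$ has entries in $\mathbb T$, and $|(G-I)_{ij}|<\rho^{q^j-q^i}$. These weights cancel in each term of the determinant, so $|\det G-1|<1$.

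Since also $|\mathcal L-1|<1$, every coefficient of $\det G/\mathcal L-1$ has absolute value less than $1$. By Proposition 6 these coefficients lie in $\mathbb A$, so they vanish. Thus
$$\mathcal L=\det G.\tag{5}$$
Now set $\zeta=1$ and use $\Theta_n=\Upsilon^{-1}\Upsilon^{(n)}$. ∎

**(c)** The case $r\ne\ell$ is Theorem 2. For $r=\ell$, the extra factor in Theorem 2 at $s=0$ is the value of
$$\sum_{a\in A_+}\frac{a(z)}{a}\,\zeta^{\deg a}$$
at $\zeta=\kappa_r/\eta_r$. By (2), this series is $\mathcal L$ for the pair $(C,C)$. For that pair $|\omega|=q^{1/(q-1)}<R_C$, so (5) applies. The series therefore equals $\omega^{-1}\sum_nc_n\omega^{(n)}\zeta^n$, where the $c_n$ are now the coefficients of $\log_C$. Since $(\kappa_r/\eta_r)^n=\xi^{q^n-1}$, the extra factor is $\log_C(\xi\omega)/(\xi\omega)$.

If $\kappa_r=\eta_r$, take $\xi=1$. By definition $\omega=\exp_C(\tilde\pi/(\theta-z))$, and $|\tilde\pi/(\theta-z)|<R_C$. So the factor is $\tilde\pi/((\theta-z)\omega)$, which recovers Pellarin's formula [Pe2]. ∎
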